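\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsfonts, enumerate}
\usepackage[english]{babel}
\usepackage{hyperref}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\vol}{vol}

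\begin{document}

\title[On the discriminant of almost all extensions]{Determination of the discriminant of almost all extensions of a $\kp$-adic field with given Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11S15, 11S20, Secondary: 20D15, 12J10}
\keywords{p-adic field, enumeration, discriminant, ramification filtration, Zassenhaus filtration, field of norms}

\begin{abstract}
Let $G$ be any finite transitive group. We show that the extensions with Galois group $G$ of a $\kp$-adic field with large absolute ramification index $e$ have, apart from an exponentially small proportion, the same ramification filtration and the same discriminant exponent up to $\varepsilon e$. Over fields with many $p$-power roots of unity, the rescaled filtration tends to a limit with rational jumps, which depends only on the largest normal $p$-subgroup of $G$. For a large class of groups we identify it with the Zassenhaus filtration, over every base field, and obtain a closed formula for the discriminant.
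\end{abstract}

\maketitle

Let $K$ be a $\kp$-adic field of degree $n_0$ over $\Q_p$, with absolute ramification index $e$ and residue field $\F_q$. Fix a transitive group $G\leq S_n$. By a $G$-extension we mean an isomorphism class of extensions of $K$ of degree $n$ whose normal closure has group $G$, as a permutation group. We write $d$ for the exponent of its discriminant.

Krasner and Serre \cite{Kr,Se} counted the totally ramified extensions of degree $n$ by discriminant. Their formulas show that for large $e$ nearly all of them have $d$ close to Ore's upper bound $n-1+ne\,v_p(n)$. Monge \cite{Mo} counted isomorphism classes with given ramification and inertia, and proposed to refine his count by the discriminant.

Much less is known once the Galois group is prescribed. The total number of $G$-extensions is known for $p$-groups \cite{Sh,Ya}, and for other groups it can be computed from a presentation of the absolute Galois group \cite{Ro}. These methods do not see the wild ramification breaks. The distribution of $d$ is accessible for abelian $G$ by class field theory, and Monnet \cite{Mn} determined it for quartic extensions. Abrashkin \cite{Ab1,Ab2} studied the ramification of the maximal extensions of given exponent and nilpotency class less than $p$, and found their last break. In characteristic $p$, Gundlach and Seguin \cite{GS} count extensions of class two by their last break. We know of no result on the distribution of $d$ for a general $G$.

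We will show that the concentration visible in Krasner's formula takes place for every $G$ and every $p$, and for the whole ramification filtration. Let $P$ be the largest normal $p$-subgroup of $G$. For large $e$, all but a proportion $q^{-ce}$ of the $G$-extensions are within $\varepsilon e$ of being as ramified as a $G$-extension of $K$ can be (Theorem \ref{th1}). As the number of $p$-power roots of unity in $K$ grows, their filtration, rescaled by $e$, converges to a canonical filtration of $P$, and $d/e$ converges to a rational number $\delta(G)$ (Theorem \ref{th2}).

For many $P$, including all groups of class at most $1+\log_2p$, all powerful groups and all unitriangular groups, we prove more (Theorem \ref{th3}). Over every $K$ the difference $d-\delta(G)e$ has uniformly exponential tails, and
\begin{equation}\label{eq:delta}
 \delta(G)=\sum_{j\geq1}\bigl(\lambda(j)-\lambda(j-1)\bigr)\bigl(n-\orb D_j\bigr).
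\end{equation}
Here $D_j$ is the Zassenhaus filtration of $P$, $\orb$ is the number of orbits on $\{1,\dots,n\}$, and
\[
 \lambda(s)=\frac{ps}{p-1}\quad(0\leq s\leq1),\qquad
 \lambda(s)=1+i+\frac{s}{p^i(p-1)}\quad(p^i\leq s\leq p^{i+1},\ i\geq0).
\]
Formula \eqref{eq:delta} fails for some groups. For general $P$ we do not have a closed expression for $\delta(G)$, and we do not know whether the roots of unity are needed in Theorem \ref{th2}.

The passage to characteristic $p$, and the weights used in Section \ref{sec4}, follow Abrashkin's treatment of class less than $p$. Essentially the same function $\lambda$ occurs in the ramification bounds of Caruso and Liu \cite{CL}, and breaks of unitriangular extensions in characteristic $p$ are computed in \cite{Im}. The main new step is in Section \ref{sec3}. There we show that the Artin--Schreier coordinates of a random extension generate, in the limit, a valued differential field whose isomorphism type is not random, and that this field determines the breaks.

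\section{Group theoretic preliminaries}

The letters $C,c$ denote positive constants, not always the same, which depend only on $G$ and $p$ unless we say otherwise. Let $\sG_K$ be the absolute Galois group of $K$. The $G$-extensions correspond to the orbits of the normalizer of $G$ in $S_n$ on the surjections $\rho:\sG_K\to G$. These orbits have equal size, so we can count surjections, and we always assume that one exists. Let $\rho^u$ be the image of the upper ramification group $\sG_K^u$. The conductor-discriminant formula reads
\begin{equation}\label{eq:disc}
 d(\rho)=n-\orb\rho^0+\int_0^\infty(n-\orb\rho^u)\,du.
\end{equation}
The reduction $\bar\rho:\sG_K\to G/P$ of a surjection is tame, so there are at most $|G|^2$ possibilities for it. For any lift $\rho$ of a tame $\bar\rho$ and any $N\trianglelefteq P$ put
\[
 b_N(\rho)=\inf\{u>0:\rho^u\subseteq N\}.
\]
Ore's bound gives $b_N(\rho)\leq Ce$.

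Let $I$ be the augmentation ideal of $\F_p[P]$, so that $I^{|P|}=0$. Put $D_j=P\cap(1+I^j)$ and $\kg_j=D_j/D_{j+1}$. The $D_j$ form a central series with elementary abelian factors, and $\kg=\bigoplus\kg_j$ is the restricted Lie subalgebra of $\bigoplus I^j/I^{j+1}$ generated by $\kg_1=I/I^2$ \cite[Ch.~11--12]{DDMS}. We call the largest $j$ with $D_j\neq1$ the \emph{length} of $P$.

A tame $\bar\rho$ makes each $\kg_j$ a $\sG_K$-module. The lifts to $G/D_{j+1}$ of a homomorphism to $G/D_j$, if there are any, form a torsor under $Z^1(\sG_K,\kg_j)$. By Tate's duality and Euler characteristic formula,
\begin{equation}\label{eq:tate}
 |Z^1(\sG_K,\kg_j)|=|\kg_j|^{n_0+1}\,|H^2(\sG_K,\kg_j)|\leq|\kg_j|^{n_0+2}.
\end{equation}
Lifts can be obstructed, but this costs only a constant factor.

\begin{lemma}\label{lem:count}
Let $\rho_0:\sG_K\to G$ be surjective and let $\sigma\in\sG_K$. At least $c|P|^{n_0}$ surjective lifts $\rho$ of $\bar\rho_0$ satisfy $\rho(\sigma)=\rho_0(\sigma)$.
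\end{lemma}

\begin{proof}
Write $\sG_K=\Phi/R$, with $\Phi$ free profinite on generators $f_1,\dots,f_{n_0+3}$ \cite[7.4.1]{NSW}. The exact sequence
\[
 0\to Z^1(\sG_K,\kg_j)\to\kg_j^{\,n_0+3}\to\Hom_\Phi(R,\kg_j)\to H^2(\sG_K,\kg_j)\to0
\]
and \eqref{eq:tate} give $|\Hom_\Phi(R,\kg_j)|=|\kg_j|^2$. Hence there is a set $\Sigma\subset\Phi$ of bounded size which contains a preimage of $\sigma$, maps onto $G$ under $\rho_0$, and is such that no nonzero element of any $\Hom_\Phi(R,\kg_j)$ vanishes on $\Sigma\cap R$.

For $x\in P^{n_0+3}$ define $\rho_x:\Phi\to G$ by $\rho_x(f_l)=x_l\rho_0(f_l)$. Suppose $\rho_x=\rho_0$ on $\Sigma$. Then $\rho_x(R)\subseteq D_j$ for all $j$, by induction on $j$, so $\rho_x$ is one of the required lifts.

Identify $P$ with an $\F_p$-vector space, as a set. For $w\in\Sigma$, the element $\rho_x(w)\rho_0(w)^{-1}$ is a product of fixed conjugates of the $x_l^{\pm1}$. In $\F_p[P]$ each factor is $1$ plus an $I$-valued polynomial in $x$ of bounded degree. As $I$ is nilpotent, the product has bounded degree too. So our condition is a system of equations over $\F_p$ whose degrees have sum at most $C$, and it has a solution. By Warning's second theorem \cite{Wa}, at least a proportion $p^{-C}$ of all $x$ are solutions.
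\end{proof}

We next recall the generic $P$-extension in characteristic $p$, which goes back to Witt and Saltman \cite{Wi,Sa}. Let $\sY$ be the affine space over $\F_p$ with points $y=(y_j)\in\prod_j\kg_j\otimes B$ in an $\F_p$-algebra $B$. Let $\varphi$ be the Frobenius of $B$, and $\wp=\varphi-1$.

\begin{lemma}\label{lem:generic}
There is a right action $(yg)_j=y_j+\beta_{j,g}(y_{<j})$ of $P$ on $\sY$, where $\beta_{j,g}$ depends only on $gD_{j+1}$ and equals $gD_{j+1}$ if $g\in D_j$. There are polynomial maps $a(y)$ and $z(y,y')$, with $z(y,y)=0$, such that $a_j-\wp(y_j)$ and $z_j-(y_j'-y_j)$ involve only coordinates of index less than $j$. The invariants of $P$ on $\sY$ are generated by $a(y)$, those on $\sY^2$ by $a(y)$ and $z(y,y')$, and so on. For suitable polynomials $R_j$,
\begin{equation}\label{eq:az}
 a_j(y')-a_j(y)=\wp(z_j)+R_j\bigl(a_{<j}(y),z_{<j}\bigr).
\end{equation}
For every quotient $Q$ of $P$ there is an equivariant polynomial map from $\sY$ to the corresponding space for $Q$.
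\end{lemma}

\begin{proof}
By induction, $P/D_j$ acts freely on the space of the $y_{<j}$. Its coordinate ring $B$ is then a Galois algebra over the invariants, so $B$ and $B\otimes B$ are cohomologically trivial. By inflation-restriction, the identity of $\kg_j$ extends to a $1$-cocycle $\beta_j$ of $P/D_{j+1}$ with values in $\kg_j\otimes B$. The cocycles $\wp(\beta_j)$ and $\beta_j(y')-\beta_j(y)$ come from $P/D_j$, so they are coboundaries. This gives the invariants $a_j$ and $z_j$, and we subtract $z_j(y,y)$ from $z_j$.

The invariants of $\kg_j$ in $B[y_j]$ are $B[a_j]$, and $(y,z)$ are coordinates on $\sY^2$. The statements on invariants follow, and so does \eqref{eq:az}. The equivariant map is built one coordinate at a time, since the cocycles for $Q$ become coboundaries on $\sY$.
\end{proof}

The last lemma of this section is needed only for the explicit formula. Let $x_l$ be a basis of $\kg_1$. Let $\sD$ be the polynomial ring over $\F_p$ in variables $\partial^kM_l$, $0\leq k\leq p-2$, with the derivation $\partial$ for which
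\begin{equation}\label{eq:M}
 \partial^{p-1}M_l=M_l-M_l^p.
\end{equation}
Then $\partial^p=\partial$. Let $\omega=\sum M_lx_l$ act by left multiplication on $\bigoplus I^j/I^{j+1}\otimes\sD$, and let $\Theta_j(\omega)$ be the component of degree $j$ of $(\partial+\omega)^{|P|}(1)$. We can substitute for the $M_l$ any solutions of \eqref{eq:M} in a differential ring. Consider the following conditions on $P$, both of which pass to quotients.
\begin{enumerate}[(A)]
\item The Lie algebra $\kg$ has nilpotency class $\kappa$ with $2^{\kappa-1}\leq p$.
\item Each $\kg_j$ is spanned by the elements $(\ad x)^{j-1}y$ and, if $j$ is a power of $p$, the elements $x^j$, where $x,y\in\kg_1$.
\end{enumerate}

\begin{lemma}\label{lem:theta}
If $P$ satisfies {\rm(A)} or {\rm(B)} and $\kg_j\neq0$, then $\Theta_j\neq0$.
\end{lemma}

\begin{proof}
By Jacobson's formula, $\Psi=(\partial+\omega)^p-(\partial+\omega)$ is an element of $\kg\otimes\sD$ with components $\Psi_1,\dots,\Psi_p$. It commutes with $\partial+\omega$, so
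\[
 \textstyle\sum_j\Theta_j=\omega+\Psi+\Psi^p+\Psi^{p^2}+\cdots.
\]
For $\omega=Mx$ we get $\Psi=(x^p-x)M^p$, so $\Theta_j=x^j(M^j-M^{pj})$ when $j$ is a power of $p$. Next take $\partial=T\,d/dT$ on $\F_p[[T]]$ and $\omega=x+(T+T^p+T^{p^2}+\cdots)y$. The coefficient of $T$ in $(\partial+\omega)^{|P|}(1)$ is $(1+\ad x)^{|P|-1}y=\sum_j(-\ad x)^{j-1}y$. This settles (B).

For $p=2$, (A) implies (B), because $(x+y)^j=x^j+y^j+[x,y]^{j/2}$ for $j=2,4,\dots$. Assume (A) with $p$ odd. Then $\kappa<p$, so the $p$-th power is additive on $\kg\otimes\sD$. Write $j=ip^a$ with $p\nmid i$. Then $i\leq\kappa$, and $\kg_j$ is spanned by the $p^a$-th powers of brackets of $i$ elements of $\kg_1$. The case $i=1$ has been treated. For $i\geq2$ we have $\Theta_j=\Psi_i^{p^a}$, so it is enough to show that the coefficients of $\Psi_i$ span all such brackets.

Put $X_k=\partial^{k-1}\omega/(k-1)!$ for $1\leq k<p$. These are independent generic elements of $\kg_1$. Solving $f'=f\omega$ by iterated integration in characteristic zero, and taking the $p$-th derivative, we find
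\[
 \Psi_i=(p-1)!\sum_{k_1+\dots+k_i=p}\frac{X_{k_1}\cdots X_{k_i}}{k_1(k_1+k_2)\cdots(k_1+\dots+k_{i-1})}.
\]
Fix positive $k_1,\dots,k_i$ with sum $p$, and $y_1,\dots,y_i\in\kg_1$. Substitute $X_k=\sum_{k_l=k}T_ly_l$ and take the coefficient of $T_1\cdots T_i$. It is a multilinear Lie polynomial, so it is determined by its monomials ending in $y_i$. With $r=i-1$, it is therefore $(p-1)!$ times
\[
 \sum_{\sigma\in S_r}f_\sigma(k)\,\ad y_{\sigma1}\cdots\ad y_{\sigma r}(y_i),
 \qquad f_\sigma(k)=\prod_{l=1}^r(k_{\sigma1}+\dots+k_{\sigma l})^{-1}.
\]

It remains to see that, if $2^r\leq p$, the $f_\sigma$ are linearly independent over $\F_p$ on the set of positive $(k_1,\dots,k_r)$ with sum less than $2^r$. Multiply a linear relation by $\sum k_l$ and group the terms according to $l=\sigma(r)$. We get $\sum_lF_l=0$, where $F_l$ is a combination of the analogous functions of the $r-1$ variables other than $k_l$. Fix these variables, with sum less than $2^{r-1}$. As a function of $k_l$, the term $F_l$ is constant. The other terms vanish at infinity and have simple poles at fewer than $2^{r-1}$ points in all. The sum vanishes at $k_l=1,\dots,2^{r-1}$, hence identically. So $F_l=0$, and we conclude by induction on $r$.
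\end{proof}

\section{On the passage to characteristic $p$}

Let $m$ be $p-1$ times the prime-to-$p$ part of $|G|$, and let $\pi$ be a uniformizer of $K$. Put $F=K^{\mathrm{ur}}(\pi^{1/m})$, $\Delta=\Gal(F/K)$ and $e^*=pme/(p-1)$, a multiple of $p$. Every tame $\bar\rho$ factors through $\Delta$, so its lifts map $\sG_F$ into $P$.

We first embed $F(\pi^{1/p})$ in a $\Z_p$-extension of $F$ which is Galois over $K$. View the cyclotomic character $\chi$ as a character of $K^\times$. Let $\chi_0$ agree with $\chi$ on $\pi$, and with the Teichm\"uller lift of $\chi\bmod p$ on the units. It is trivial on $\sG_F$. Let $J\geq1$ be maximal with $\chi\equiv\chi_0\pmod{p^J}$. By Tate duality, a class in $H^1(K,\mu_{p^J})$ lifts to $H^1(K,\Z_p(\chi_0))$ exactly when it is orthogonal to the homomorphism $(\chi/\chi_0-1)/p^J\bmod p^J$. This homomorphism vanishes on $\pi$, so the Kummer cocycle of $\pi^{1/p^J}$ lifts. Let $K_\infty\ni\pi^{1/p^J}$ be the field fixed by the zero set of a lift, and put $F_\infty=FK_\infty$. Then $\Gal(F_\infty/K)=\Gamma\rtimes\Delta$, with $\Gamma=\langle\gamma\rangle\cong\Z_p$.

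The first upper break of $F_\infty/F$ is $e^*$. In a $\Z_p$-extension of a field with absolute ramification index $me$, consecutive upper breaks beyond $me/(p-1)$ differ by $me$ \cite{Ma}. So the lower breaks are $p^ie^*$, and $\psi_{F_\infty/F}(me\lambda(s))=se^*$. For $s>0$ put
\[
 \sG[s]=\sG_K^{e\lambda(s)}=\sG_F^{me\lambda(s)}.
\]
Its image in $\Gamma$ is generated by $\gamma^k$, where $k\geq s$ is the least possible among $1,p,p^2,\dots$.

We use the following facts on the field of norms \cite[\S\S2--4]{Wb}.
\begin{enumerate}[(i)]
\item The groups $\sG_{K_\infty}$ and $\sG_{F_\infty}$ are the absolute Galois groups of $\F_q((t^m))$ and of $\E=\bar\F_p((t))$. The action of $\sG_\E$ on $\E^{\mathrm{sep}}$ extends to $\sG_F$.
\item Let $\LL/\E$ come from a finite Galois extension of $F$, and let $\varpi$ be a uniformizer of $\LL$. The image of $\sG[s]$ in the automorphisms of $\LL$ consists of the elements $\sigma$ of the image of $\sG_F$ with $v_\LL(\sigma\varpi/\varpi-1)\geq\psi_{\LL/\E}(se^*)$.
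\item For $a\leq J$ there is a $\Gamma$-equivariant isomorphism $\mathcal O_\E/t^{p^ame}\cong\mathcal O_{F(\pi^{1/p^a})}/p$, and $t$ can be chosen so that $t^m$ corresponds to $\pi^{1/p^a}$.
\end{enumerate}

Normalize the valuation by $v(t^{e^*})=1$. Then $\gamma(t)=t(1+h)$ with $v(h)=1$. Define operators $\theta^{[k]}$ on $\E$ by the Taylor expansion
\[
 \tau(x)=x\bigl(t(1+X)\bigr)=\sum_{k\geq0}\theta^{[k]}(x)X^k.
\]
They do not decrease $v$, the first one is $\theta=t\,d/dt$, and $\gamma=\sum h^k\theta^{[k]}$. The homomorphism $\tau$ extends uniquely to $\E^{\mathrm{sep}}\to\E^{\mathrm{sep}}[[X]]$ with $\tau\equiv\mathrm{id}\bmod X$.

Choose $t$ as in (iii), with $p^a$ the number of $p$-power roots of unity in $K$; note that $a\leq J$. The root of unity $\gamma(\pi^{1/p^a})/\pi^{1/p^a}$ is a power series in $\pi$ modulo $p$. So $(1+h)^m$, and hence $h$, is congruent to a series in $t^{p^a}$ modulo $t^{p^ame-m}$. Thus
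\begin{equation}\label{eq:const}
 v(\theta^{[k]}h)\geq p^a/2-1\qquad(0<k<p^a).
\end{equation}

Let $\E'$ be the space of series in which all exponents are prime to $p$. The operator $\theta^{p-1}$ projects $\E=\E'\oplus\E^p$ onto $\E'$, and $\E=\E'+\wp(\E)$.

\begin{lemma}\label{lem:red}
If $a\in\E'$, $z\in\E$ and $v\bigl((\gamma-1)a-\wp z\bigr)\geq-M$ with $M\geq0$, then $v(a)\geq-M-1$ and $v(z)\geq-M/p$.
\end{lemma}

\begin{proof}
If $a\neq0$, then $(\gamma-1)a$ has valuation $v(a)+1$, and its leading exponent is prime to $p$ because $p\mid e^*$. A pole of $\wp z$ has order divisible by $p$. So leading poles cannot cancel.
\end{proof}

The next lemma is a form of the geometric description of the upper numbering \cite{De,AS}.

\begin{lemma}\label{lem:taylor}
Let $\rho$ be a homomorphism from $\sG_F$ to a finite $p$-group, and let the finite family $y$ generate over $\E$ the field $\LL$ fixed by $\sG_\E\cap\ker\rho$. For $s>0$, the series $\tau(y)$ converge on the disc $v(X)\geq s$ if and only if $\rho(\sG_\E\cap\sG[s])=1$. In that case $\sigma(y)=\tau(y)(\sigma t/t-1)$ for all $\sigma\in\sG[s]$.
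\end{lemma}

\begin{proof}
Convergence does not depend on the choice of generators. Write $t=f(\varpi)$ and $g(S)=f(\varpi(1+S))/f(\varpi)-1$. Then $\tau(\varpi)=\varpi(1+g^{-1}(X))$, where $g^{-1}$ is the inverse series. By Weierstrass preparation, $g$ is a unit times $\prod(S-(\sigma\varpi/\varpi-1))$, the product being over $\Gal(\LL/\E)$. Its valuation polygon is therefore the rescaled Herbrand function. So the preimage under $g$ of the disc $v(X)\geq s$ is the disc $v_\LL(S)\geq\psi_{\LL/\E}(se^*)$, and by (ii) the degree of $g$ on it is $|\rho(\sG_\E\cap\sG[s])|$.

If this degree is $1$, then $g^{-1}$ converges. For $\sigma\in\sG[s]$ the point $\sigma\varpi/\varpi-1$ lies in the preimage, and $g$ maps it to $\sigma t/t-1$. This gives the formula.

Otherwise let $s_1\geq s$ be the largest value at which the degree exceeds $1$. If $g^{-1}$ converged on $v(X)\geq s_1$, by continuity of the Gauss valuation it would map this disc into its preimage. Since degrees of maps of closed discs multiply, $g$ would have degree $1$ there, a contradiction.
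\end{proof}

We now describe a random cocycle. Let $V=\kg_j$, with the action given by a tame $\bar\rho$, and put
\[
 \Lambda=\{x\in(V\otimes\E)^\Delta:v(x)>-1\},
\]
with Haar measure of volume $1$. We say that $x$ \emph{represents} $\xi\in Z^1(\sG_K,V)$ if $x=\wp(w)$, where $(\sigma-1)w=\xi(\sigma)$ for $\sigma\in\sG_{K_\infty}$. Let $\jet x$ be the family of the coordinates of all $\theta^{[k]}x$, $k\geq0$. For a polynomial $f$ in variables indexed in the same way, let $v_1(f)$ be its Gauss valuation on the polydisc where all variables have $v\geq-1$.

\begin{lemma}\label{lem:random}
{\rm(a)} Every $\xi$ has a representative in $\Lambda$. For measurable $\mathscr B\subseteq\Lambda$, at most $C\vol(\mathscr B)|V|^{n_0}$ cocycles have no representative in $\Lambda\setminus\mathscr B$.

{\rm(b)} Let $f\neq0$ be a polynomial over $\E$ of degree at most $\ell$, involving only indices $k<\ell$. Then, with $C,c$ depending also on $\ell$,
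\[
 \vol\{x\in\Lambda:v(f(\jet x))>v_1(f)+\varepsilon\}\leq q^{C-c\varepsilon e}.
\]
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90, $(V\otimes\bar\F_pt^i)^\Delta$ is an $\F_q$-form of an eigenspace of inertia on $V\otimes\bar\F_p$. So $\Lambda$ has an $\F_q[[t^m]]$-basis $v_lt^{m_l}$, where the $v_l$ are a basis of $V\otimes\bar\F_p$ and $0<m_l+e^*\leq m$.

(a) By Artin--Schreier theory $\xi$ has a representative $x\in(V\otimes\E)^\Delta$, and we can remove its polar terms of exponent divisible by $p$. As $\xi$ is defined on $\sG_F$, we have $(\gamma-1)x\in\wp(V\otimes\E)$. Lemma \ref{lem:red}, applied to the polar part, gives $x\in\Lambda$.

The representatives of $\xi$ in $\Lambda$ form a coset of $\wp(\Lambda_0)$, where $\Lambda_0\subseteq\Lambda$ is defined by $v>-1/p$. Since $e^*-e^*/p=me$, the index of $\Lambda_0$ is $|V|^{n_0}$. The map $\wp$ locally preserves volume, so each coset has volume at least $|V|^{-n_0-1}$. A coset represents at most $|V|^4$ cocycles, because $\Gal(F_\infty/K)$ has three generators.

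(b) Take a power $r\geq\ell$ of $p$ and write $x=\sum x_{li}v_lt^{m_l+mi}$, with $0\leq i<r$ and $x_{li}\in\F_q[[t^{mr}]]$. For $k<r$,
\[
 t^{e^*}\theta^{[k]}x=\sum_{l,i}\binom{m_l+mi}{k}t^{e^*+m_l+mi}x_{li}v_l.
\]
For each $l$ the matrix of binomial coefficients is invertible modulo $p$, since $m_l+mi$ runs through all residues modulo $r$. The exponents of $t$ here are bounded. So $f(\jet x)$ is a polynomial in the $x_{li}$ with a coefficient of valuation at most $v_1(f)+C/e$.

For a polynomial in one variable, the valuation of its value exceeds its Gauss valuation by the sum of the $v(x_{li}-\alpha)$ over its integral roots $\alpha$. Each term exceeds $\varepsilon$ with probability at most $q^{-\varepsilon e^*/mr}$. We conclude by substituting the boundedly many $x_{li}$ one at a time.
\end{proof}

\section{On the breaks of a random extension}\label{sec3}

Let $\rho$ be a lift of a tame $\bar\rho$. By Hilbert's Theorem 90 we can choose, one coordinate at a time, a point $y\in\sY(\E^{\mathrm{sep}})$ with $\sigma(y)=y\rho(\sigma)$ for $\sigma\in\sG_\E$. Each $y_j$ can be changed by any element of $\kg_j\otimes\E$. If $\sigma\in\sG_F$ lies over $\gamma^k$, the point $y^{(k)}=\sigma(y)\rho(\sigma)^{-1}$ depends only on $k$. The elements $a=a(y)$ and $z=z(y,y^{(1)})$ have entries in $\E$, and we call them \emph{coordinates} of $\rho$. By \eqref{eq:az},
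\begin{equation}\label{eq:main}
 (\gamma-1)a_j-\wp(z_j)=R_j(a_{<j},z_{<j}).
\end{equation}

Consider a sequence of fields $K$ with $e\to\infty$, each with a tame $\bar\rho$ and a set $\sA$ of lifts of $\bar\rho$. We omit the index of the sequence from the notation. We call $\sA$ \emph{large} if $|\sA|\geq|P|^{n_0}q^{-o(e)}$. Limits, and the words ``almost always'', refer to a fixed nonprincipal ultrafilter.

\begin{prop}\label{prop:type}
Let $\sA$ and $\sA'$ be large, for fields $K,K'$ and groups $G,G'$ with the same $P$. Assume either that $K=K'$ and $G=G'$, or that the numbers of $p$-power roots of unity in $K$ and in $K'$ tend to infinity. Then we can choose $\rho\in\sA$ and $\rho'\in\sA'$ with
\[
 \lim b_N(\rho)/e=\lim b_N(\rho')/e'\qquad\text{for all }N\trianglelefteq P.
\]
In the second case these limits are rational.
\end{prop}

\begin{proof}
Let $\bE$ be the ring of sequences of elements of $\E$ with valuations bounded below, modulo those with $\lim v=\infty$. It is a complete real-valued field, on which the $\theta^{[k]}$ and $\gamma=\sum h^k\theta^{[k]}$ act. An element killed by $\theta$ is a $p$-th power.

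Call a subfield \emph{admissible} if it is closed, contains $h$, is stable under the $\theta^{[k]}$, and contains the $p$-th roots of its elements killed by $\theta$. Write $\langle S\rangle$ for the admissible field generated by $S$. Each $\theta^{[k]}\theta^{[l]}$ is a fixed integral combination of the $\theta^{[i]}$, and $\theta^{[k]}(x)^p=\theta^{[pk]}(x^p)$. Hence $\langle S\rangle$ is the completion of a purely inseparable extension of the field generated by the jets of $S$ and $h$. An isometry between two fields of the latter kind which commutes with the $\theta^{[k]}$ extends to the admissible fields. Define $\bE'$ in the same way from $K'$.

We will choose $\rho,\rho'$, with coordinates of valuation at least $-C$, and an isometric isomorphism $\iota:\langle a,z\rangle\to\langle a',z'\rangle$ which commutes with the $\theta^{[k]}$ and takes $(h,a,z)$ to $(h',a',z')$. In the second case we will also show that $v$ is rational on these fields.

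We start with $\langle h\rangle$. In the first case $\iota$ is the identity. In the second case \eqref{eq:const} shows that all $\theta^{[k]}$ with $k>0$ kill $h$ and $h'$, so both fields are the completed perfection of $\F_p((h))$.

Suppose that $\rho$ has been chosen modulo $D_j$, that it has at least $|D_j|^{n_0}q^{-o(e)}$ lifts in $\sA$, and that the same holds for $\rho'$. Suppose that $\iota$ is defined on $\bF=\langle a_{<j},z_{<j}\rangle$.

\smallskip
\emph{Step 1: choice of the next layer.} Fix one lift to $G/D_{j+1}$, with $j$-th coordinates $a^0\in\kg_j\otimes\E'$ and $z^0$. By \eqref{eq:main} and Lemma \ref{lem:red} their valuations are at least $-C$. Put $\bF^0=\langle\bF,a^0,z^0\rangle$, which has a countable dense subfield. Twisting the lift by a cocycle $\xi$ represented by $x\in\Lambda$ gives coordinates with
\[
 a_j=a^0+x,\qquad \wp(z_j-z^0)=(\gamma-1)x.
\]
By \eqref{eq:tate} and averaging, for at least $|\kg_j|^{n_0}q^{-o(e)}$ cocycles the twist has at least $|D_{j+1}|^{n_0}q^{-o(e)}$ lifts in $\sA$.

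Let $\varepsilon$ tend to $0$ slowly enough. For a fixed nonzero polynomial $f$ over the dense subfield, Lemma \ref{lem:random} shows that all but a negligible part of these cocycles have a representative with $v(f(\jet x))\leq v_1(f)+\varepsilon$. The same holds for finitely many $f$ at once. By a diagonal argument we can choose $\xi$ among these cocycles, and $x$, so that in $\bE$
\begin{equation}\label{eq:gauss}
 v(f(\jet x))=v_1(f)\quad\text{for every polynomial $f$ over $\bF^0$.}
\end{equation}
We make the same choices for $K'$.

\smallskip
\emph{Step 2: extension of $\iota$ to $a_j$.} Put $\mathrm{pr}=1-\theta^{p-1}$, and note that $v(\mathrm{pr}(1/h))=-1$. For $R\in\E$ define
\[
 b=\frac{\mathrm{pr}(R/h)}{\mathrm{pr}(1/h)}\in\E^p,\qquad
 \alpha=\theta^{p-2}\Bigl(\frac{R-b}{h}\Bigr)\in\E'.
\]
Then $R=h\theta\alpha+b$, with $v(b)\geq v(R)$ and $v(\alpha)\geq v(R)-1$. So $R\equiv(\gamma-1)\alpha+R^+$ modulo $\wp(\E)$, where
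\[
 R^+=b^{1/p}+h\theta\alpha-(\gamma-1)\alpha,\qquad v(R^+)\geq\min\{v(R)/p,\ v(R)+1\}.
\]
Apply this $k$ times, starting from the entries of $R_j(a_{<j},z_{<j})$, and add the resulting $\alpha$'s. We get $\alpha_k\in\kg_j\otimes\E'$, and Lemma \ref{lem:red} gives $v(a^0-\alpha_k)\geq-1-\varepsilon_k$, where $\varepsilon_k\to0$ independently of $K$. The formulas show that $\alpha_k$ defines an element of $\kg_j\otimes\bF$, and that $\iota(\alpha_k)=\alpha_k'$.

Let $f$ be a nonzero polynomial over $\bF$. By \eqref{eq:gauss}, $v(f(\jet a_j))$ is the Gauss valuation of $f$ on the polydisc with centre $\jet a^0$ and radii given by $v\geq-1$. Enlarging the radii to $v\geq-1-\varepsilon_k$ changes this by at most $\varepsilon_k\deg f$. The larger polydisc $\Pi_k$ also has centre $\jet\alpha_k$. Therefore
\[
 v(f(\jet a_j))=\lim_{k\to\infty}v_{\Pi_k}(f).
\]
The right side is computed inside $\bF$ and is preserved by $\iota$. So $\iota$ extends to $\bF_1=\langle\bF,a_j\rangle$, with $\jet a_j\mapsto\jet a_j'$.

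If $v$ is rational on $\bF$, then $v(f(\jet a_j))$ is rational, by induction on $\deg f$. Indeed, let $\mu$ be the minimum of $v(f^{[\nu]}(\jet a_j))-|\nu|$ over the divided derivatives $f^{[\nu]}$ with $\nu\neq0$. Then $v(f(\jet a_j))\leq\mu$. If equality holds we use the induction hypothesis. Otherwise Taylor's formula shows that $v(f)$ is constant on $\Pi_k$ for large $k$, and so equals $v(f(\jet\alpha_k))$.

\smallskip
\emph{Step 3: extension of $\iota$ to $z_j$.} By \eqref{eq:gauss}, the residue field of $\langle\bF^0,x\rangle$ is purely inseparable over a rational function field, whose variables are the residues of the entries of $h\jet x$. The entries of $(\gamma-1)x$ have the same residues as those of $h\theta x$, so they reduce to distinct variables. Hence $z_j-z^0$ generates an Artin--Schreier extension of $\langle\bF^0,x\rangle$ of the full degree $|\kg_j|$. A fortiori, equation \eqref{eq:main} for $z_j$ defines a field of degree $|\kg_j|$ over $\bF_1$. So $\iota$ extends with $z_j\mapsto z_j'$. It respects $v$ and $\tau$, since both extend uniquely from $\bF_1$. This completes the construction of $\rho$, $\rho'$ and $\iota$.

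\smallskip
\emph{Step 4: the field $\langle a,z\rangle$ determines the breaks.} By Lemma \ref{lem:generic}, $\rho|_{\sG_F}$ modulo $N$ has coordinates which are fixed polynomials in $a$ and $z$. So we can assume $N=1$.

The series $Z=z(y,\tau y)$ is the unique solution in $X\E[[X]]$ of
\begin{equation}\label{eq:Z}
 \wp(Z_j)=\tau(a_j)-a_j-R_j(a_{<j},Z_{<j}),
\end{equation}
and it converges on the same discs as $\tau y$. Let $\bZ$ be the solution of \eqref{eq:Z} over $\langle a,z\rangle$. Let $s_0$ be the infimum of the $s>0$ such that $\bZ$ converges on $v(X)\geq s$.

If $Z$ almost always converges on $v(X)\geq s$, then by \eqref{eq:Z} its Gauss valuation there is at least $-C$, and so $s_0\leq s$. Conversely let $s>s_0$. A long enough truncation of $\bZ$ has Gauss valuation at least $-C$, and solves \eqref{eq:Z} up to an error of valuation greater than any prescribed $M$. The same is almost always true of the truncation $\tilde Z$ of $Z$. By induction on $j$, the series $\wp(Z_j-\tilde Z_j)$ has valuation at least $M-C>0$, and then so does $Z_j-\tilde Z_j=-\sum_{i\geq0}\varphi^i\wp(Z_j-\tilde Z_j)$. Thus $Z$ almost always converges for $s>s_0$, and almost always diverges for $s<s_0$.

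Now let $s>s_0$, and let $k\geq s$ be the least possible among $1,p,p^2,\dots$. Put $h_k=\gamma^k(t)/t-1$. By Lemma \ref{lem:taylor}, $\rho(\sG[s])$ is almost always generated by $g=\rho(\sigma)$, where $\sigma\in\sG[s]$ lies over $\gamma^k$, and
\[
 Z(h_k)=z(y,y^{(k)}g).
\]
If $g\neq1$, some coordinate of the right side differs from that of $z(y,y^{(k)})$ by a nonzero element of some $\kg_j$. So $g=1$ almost always if and only if $\bZ(h_k)=z(y,y^{(k)})$ in $\bE$. By Lemma \ref{lem:generic}, $z(y,y^{(k)})$ is a fixed polynomial in $a,z,\gamma z,\dots,\gamma^{k-1}z$, while $h_k$ is one in $h,\gamma h,\dots,\gamma^{k-1}h$.

Consequently, for $s\neq s_0$, the property ``$\rho(\sG[s])=1$ almost always'' is preserved by $\iota$. The infimum $s_1$ of such $s$ is $s_0$ or a power of $p$, and $\lim b_N(\rho)/e=\lambda(s_1)$. This proves the equality of the limits.

It remains to show that $s_0$ is rational in the second case. If $s_0>0$, take the first $j$ for which $\bZ_j$ converges on no disc $v(X)\geq s$ with $s<s_0$. On some such disc, the right side of \eqref{eq:Z} is a polynomial plus a series of positive valuation. Over the perfect closure, the polynomial is equivalent modulo $\wp$ to $\sum_{p\nmid k}c_kX^k$. Then $s_0=\max_k(-v(c_k)/k)\in\Q$.
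\end{proof}

Let $B_N$ be the maximum of $b_N(\rho)$ over all surjections $\rho:\sG_K\to G$. By Lemma \ref{lem:count}, applied to an extremal $\rho_0$ and a suitable $\sigma$, there is a large set $\sA_N$ on which $b_N\geq B_N-1$. Comparing with it, we obtain

\begin{theo}\label{th1}
Let $G$ be any transitive group and let $\varepsilon>0$. There are $c>0$ and $e_0$, depending only on $G$, $p$ and $\varepsilon$, with the following property. If $e\geq e_0$, then all but a proportion at most $q^{-ce}$ of the $G$-extensions $\rho$ of $K$ satisfy
\[
 (\rho')^{u+\varepsilon e}\subseteq\rho^u\qquad\text{and}\qquad d(\rho')\leq d(\rho)+\varepsilon e
\]
for every $u>0$ and every $G$-extension $\rho'$ of $K$.
\end{theo}

\begin{proof}
We claim that, outside a proportion $q^{-ce}$,
\begin{equation}\label{eq:near}
 b_N(\rho)\geq B_N-\varepsilon e\qquad\text{for all }N\trianglelefteq P.
\end{equation}
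Otherwise there is a sequence of fields with $e\to\infty$ in which \eqref{eq:near} fails for a proportion $q^{-o(e)}$ of the surjections. We can assume that it fails for a fixed $N$, and that in each field these surjections have the same $\bar\rho$. By Lemma \ref{lem:count} they form a large set. Proposition \ref{prop:type}, applied to this set and to $\sA_N$, gives a contradiction.

Given \eqref{eq:near}, take $N=\rho^u$. Then $B_N\leq u+\varepsilon e$, so $(\rho')^{u+2\varepsilon e}\subseteq\rho^u$ for every $\rho'$. By \eqref{eq:disc}, $d(\rho')\leq d(\rho)+n+2n\varepsilon e$. It remains to rename $\varepsilon$.
\end{proof}

The second case of the proposition removes the dependence on $K$.

\begin{theo}\label{th2}
Every finite $p$-group $P$ has a decreasing filtration $(P^r)_{r\in\mathbb R}$ by characteristic subgroups, with rational jumps, which has the following property. Let $G$ be a transitive group with largest normal $p$-subgroup $P$, and let $\varepsilon>0$. There are $c>0$ and $a$ such that, whenever $K\supseteq\mu_{p^a}$, all but a proportion at most $q^{-ce}$ of the $G$-extensions of $K$ satisfy
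\[
 P^{r+\varepsilon}\subseteq\rho^{re}\subseteq P^{r-\varepsilon}\quad(r>0),
 \qquad |d(\rho)-\delta(G)e|\leq\varepsilon e,
\]
where $\delta(G)=\int_0^\infty(n-\orb P^r)\,dr\in\Q$.
\end{theo}

\begin{proof}
Apply Proposition \ref{prop:type} to the sets $\sA_N$ of any two sequences in which the number of $p$-power roots of unity tends to infinity. It shows that $B_N/e$ tends to a rational limit $r_N$, which depends only on the pair $(P,N)$. Let $P^r$ be the intersection of $P$ and of all $N$ with $r_N<r$.

By \eqref{eq:near} we can assume that $|b_N(\rho)/e-r_N|<\varepsilon$ for all $N$. Taking $N=\rho^{re}$ gives the first inclusion. Since $r_{N\cap N'}=\max\{r_N,r_{N'}\}$, taking $N=P^{r-\varepsilon}$ gives the second. The estimate for $d$ follows from \eqref{eq:disc}, after renaming $\varepsilon$.
\end{proof}

\section{The formula for the discriminant}\label{sec4}

We first normalize the derivation $h\theta$. Its $p$-th power is a derivation which commutes with it, so $(h\theta)^p=f\,h\theta$ with $f\in\E^p$. Applying both sides to $t$ gives $v(f)=p-1$. Hence $f=\eta^{p-1}$, with $\eta\in\E^p$ and $v(\eta)=1$. The derivation $\partial=\eta^{-1}h\theta$ is a unit multiple of $\theta$, and $\partial^p=\partial$. If $v(a)>-1$, every solution of $M-M^p=\eta\,\partial a$ lies in $\mathcal O_\E$ and satisfies \eqref{eq:M}.

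\begin{prop}\label{prop:break}
Let $Q$ be a $p$-group of length $j$, with $\kg$ and $\Theta_j$ formed for $Q$, and let $\rho:\sG_F\to Q$. Then $\rho(\sG[s])=1$ for $s>j$.

Let $a\in\kg_1\otimes\E$, with $v(a)>-1$, be an Artin--Schreier element for $\rho|_{\sG_\E}$ modulo $D_2$. If $v(\Theta_j(\omega))\leq\varepsilon<1/2$ for every solution of $\omega-\varphi\omega=\eta\,\partial a$, then $\rho(\sG[j-\varepsilon])\neq1$.
\end{prop}

\begin{proof}
An element $a$ as in the statement exists by Lemma \ref{lem:red}. The group $Q$ embeds in the units of $A=\F_p[Q]/I^{j+1}$. Choose subspaces with $I^i=A_i\oplus I^{i+1}$ and $A_0=\F_p$. On $A\otimes\E^{\mathrm{sep}}$ put $w(\sum x_i)=\min(v(x_i)+i)$, so that $w(xx')\geq w(x)+w(x')$.

Choose $Y\in1+I\otimes\E^{\mathrm{sep}}$ with $\sigma Y=Y\rho(\sigma)$ for $\sigma\in\sG_\E$. Put $E=\varphi(Y)Y^{-1}$ and, for $\sigma$ over $\gamma$, put $1+W=\sigma(Y)\rho(\sigma)^{-1}Y^{-1}$. Both have entries in $\E$, and
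\begin{equation}\label{eq:EW}
 \gamma(E)(1+W)=(1+\varphi W)E.
\end{equation}
Multiplying $Y$ on the left by an element of $1+I\otimes\E$, we can assume that $E_1=a$ and that $E_i\in A_i\otimes\E'$ for $i\geq2$.

By \eqref{eq:EW}, $(\gamma-1)E_i-\wp W_i$ is the $i$-th component of $\varphi(W)(E-1)-(\gamma E-1)W$, which involves only lower components. Induction and Lemma \ref{lem:red} give $v(E_i)\geq-i$ and $v(W_i)\geq-(i-1)/p$. Similarly $\wp Y=(E-1)Y$ gives $v(Y_i)\geq-i/p$. Thus
\[
 w(E^{\pm1})\geq0,\quad w(W)\geq1,\quad w(W-W_1)\geq3/2,\quad w(Y-1)\geq1/2.
\]

Since $\wp W_1=(\gamma-1)a$, one of the solutions $\omega$ has $v(\omega+W_1)>1$. Modulo terms with $w\geq3/2$, equation \eqref{eq:EW} reads $\eta\,\partial E-E\omega\equiv\varphi(W)E$. So the operators
\[
 E^{-1}\circ\bigl(\partial-\varphi(W)/\eta\bigr)\circ E\qquad\text{and}\qquad\partial+\omega/\eta
\]
differ by multiplication by an element with $w\geq1/2$, and neither decreases $w$. The element $\varphi(W)/\eta$ is nilpotent and is killed by $\partial$. Hence the $|Q|$-th power of the first operator is $E^{-1}\circ\partial\circ E$. Applying both $|Q|$-th powers to $1$ and taking the $j$-th component, we get
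\begin{equation}\label{eq:top}
 v\bigl((E^{-1}\partial E)_j-\eta^{-j}\Theta_j(\omega)\bigr)\geq1/2-j.
\end{equation}

Now write $\tau Y=Y(1+H)$. Then
\[
 \wp H=B+BH,\qquad B=Y^{-1}\bigl(E^{-1}\tau(E)-1\bigr)Y.
\]
Use Gauss valuations on a disc $v(X)\geq s$, with $s>j-1/2$. We have $w(B)\geq s$ and $w(B-E^{-1}\theta(E)X)\geq s+1/2$. For $i<j$ it follows inductively that $H_i$ converges, with $v(H_i)\geq s-i>0$. By \eqref{eq:top}, $\wp H_j$ is then a unit multiple of $\eta^{-j}\Theta_j(\omega)X$ plus a series of positive valuation. So $H$ converges if and only if $s>j-v(\Theta_j(\omega))$. Lemma \ref{lem:taylor} now gives the second assertion.

Let $s>j$. Then $H$ converges, $w(H)\geq s$, and $\rho(\sG_\E\cap\sG[s])=1$. Let $\sigma\in\sG[s]$ lie over $\gamma^k$, where $k\geq s$ is a power of $p$. Consider the additive operator $T(x)=\gamma(x)(1+W)$. Since $T-1$ raises $w$ by at least $1$, the operator $T^k-1=(T-1)^k$ raises it by at least $k$. By Lemma \ref{lem:taylor},
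\[
 T^k(1)\,Y\rho(\sigma)=\sigma Y=Y\bigl(1+H(\sigma t/t-1)\bigr).
\]
So $w(\rho(\sigma)-1)\geq s>j$. Nonzero elements of $A$ have $w\leq j$, so $\rho(\sigma)=1$.
\end{proof}

The proposition involves only the first layer of $\rho$, whose distribution is given by Lemma \ref{lem:random}. Together with Lemma \ref{lem:theta}, it gives

\begin{theo}\label{th3}
Suppose that $P$ satisfies {\rm(A)} or {\rm(B)}, and let $\delta(G)$ be given by \eqref{eq:delta}. There are $C,c>0$, depending only on $G$ and $p$, such that the following holds for every $\kp$-adic field $K$ and every $x\geq C$. Every $G$-extension has $d\leq\delta(G)e+n-1$. All but a proportion at most $q^{-cx}$ of them satisfy
\[
 \rho^u=D_j\qquad\text{whenever }\ e\lambda(j-1)<u\leq e\lambda(j)-x,
\]
and consequently $d\geq\delta(G)e-Cx$.
\end{theo}

\begin{proof}
Proposition \ref{prop:break}, applied to $P/D_j$, gives $\rho(\sG[s])\subseteq D_j$ for $s>j-1$. By \eqref{eq:disc} this proves the upper bound.

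Fix $\bar\rho$ and one lift of it to $G/D_2$, with first coordinate $a^0$ satisfying $v(a^0)>-1$. The other lifts to $G/D_2$ have first coordinate $a^0+x'$, where $x'\in\Lambda$ is any representative of the corresponding cocycle. Let $Q\neq1$ be a quotient of $P$, of length $j$, and let $a$ be the image of $a^0+x'$ in $\kg_1(Q)\otimes\E$.

By Lemma \ref{lem:theta}, $\Theta_j$ has a nonzero entry in the ring $\sD$ attached to $Q$. This ring is finite over the polynomial ring in the $\partial^kM_l$, $1\leq k\leq p-1$, so the entry divides a nonzero element of that subring. For a solution $\omega$ as in Proposition \ref{prop:break} we have $\partial^k\omega=\eta\,\partial^{k+1}a$ when $k\geq1$, and $\partial^pa=\partial a$. Hence there is a nonzero polynomial $f$ over $\F_p$, depending only on $Q$, with
\[
 v(\Theta_j(\omega))\leq v\bigl(f(\eta\,\partial a,\dots,\eta\,\partial^{p-1}a)\bigr).
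\]
For $k<p$, the operator $\partial^k$ is a unit multiple of $\theta^{[k]}$ plus an integral combination of lower $\theta^{[l]}$. So the argument of $v$ on the right is a polynomial in $\jet x'$ of bounded degree, with $v_1=0$.

Let $\varepsilon\leq1/4$. By Lemma \ref{lem:random} and \eqref{eq:tate}, the hypothesis of Proposition \ref{prop:break} holds for every $Q$, except for at most $q^{C-c\varepsilon e}|P|^{n_0}$ lifts of $\bar\rho$. By Lemma \ref{lem:count}, the exceptions form a proportion at most $q^{C-c\varepsilon e}$ of the surjections.

Take any other surjection, let $j-1<s\leq j-\varepsilon$, and put $N=\rho(\sG[s])$. If $P/N$ had length $j'\geq j$, the subgroup $\sG[j'-\varepsilon]$ of $\sG[s]$ would have nontrivial image in $P/N$, which is absurd. So $N\supseteq D_j$, and therefore $N=D_j$.

As $\lambda$ has slope at most $2$, we can take $\varepsilon=\min\{x/2e,1/4\}$. This proves the theorem for $C\leq x\leq Ce$, and for larger $x$ the lower bounds are trivial.
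\end{proof}

\begin{remark}
The class of $\kg$ is at most that of $P$, so (A) holds for all $P$ of class two, including when $p=2$. It holds for powerful groups, whose $\kg$ is abelian. Condition (B) holds for the unitriangular groups over any finite field of characteristic $p$, with $x$ the class of a regular unipotent element. By Kaloujnine's description \cite{Ka}, it also holds for a Sylow $p$-subgroup of $S_{p^a}$, with $x$ the class of a $p^a$-cycle. In that case $D_j$ has $p^i$ orbits for $p^{i-1}<j\leq p^i$, $i\leq a$, and \eqref{eq:delta} gives $\delta=ap^a$, the constant in Ore's bound.
\end{remark}

\begin{remark}
For Galois extensions whose group is the Heisenberg group of order $p^3$ we get $\delta=p(p+1)^2$, whereas Ore's constant is $3p^3$. The typical breaks are near $ep/(p-1)$ and $e(p+1)/(p-1)$, and the second agrees with the last break found in \cite[Theorem 0.5]{Ab1}. For the quaternion group we get $\delta=18$. For quartic extensions of $2$-adic fields, counted exactly in \cite{Mn}, we get $\delta=8$ for the cyclic group and the dihedral group of order $8$, and $\delta=6$ for the other three groups.
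\end{remark}

\begin{remark}
The upper bound in Theorem \ref{th3} holds for every $P$, but it need not be attained. The group $P=C_p\wr C_p^k$ has length at least $k(p-1)+1$, so the last jump predicted by the Zassenhaus filtration tends to infinity with $k$. Yet a $P$-extension is a tower of two elementary abelian extensions, so its breaks are at most $2pe/(p-1)$. For large $k$, the filtration of Theorem \ref{th2} is therefore different from the Zassenhaus filtration indexed by $\lambda$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A. Abbes and T. Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem{Ab1} V. Abrashkin, \emph{Groups of automorphisms of local fields of period $p$ and nilpotent class $<p$}, arXiv:1403.4121.

\bibitem{Ab2} V. Abrashkin, \emph{Automorphisms of local fields of period $p^M$ and nilpotent class $<p$}, arXiv:1505.05352.

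\bibitem{CL} X. Caruso and T. Liu, \emph{Some bounds for ramification of $p^n$-torsion semi-stable representations}, J. Algebra \textbf{325} (2011), 70--96.

\bibitem{De} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem{DDMS} J. D. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{GS} F. Gundlach and B. Seguin, \emph{Counting two-step nilpotent wildly ramified extensions of function fields}, arXiv:2502.18207.

\bibitem{Im} K. Imai, \emph{Ramification groups of Galois extensions over local fields of positive characteristic with Galois group isomorphic to the group of unitriangular matrices}, arXiv:2508.21312.

\bibitem{Ka} L. Kaloujnine, \emph{La structure des $p$-groupes de Sylow des groupes sym\'etriques finis}, Ann. Sci. \'Ecole Norm. Sup. \textbf{65} (1948), 239--276.

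\bibitem{Kr} M. Krasner, \emph{Nombre des extensions d'un degr\'e donn\'e d'un corps $\kp$-adique}, Les tendances g\'eom\'etriques en alg\`ebre et th\'eorie des nombres, CNRS, 1966, 143--169.

\bibitem{Ma} M. A. Marshall, \emph{Ramification groups of abelian local field extensions}, Canad. J. Math. \textbf{23} (1971), 271--281.

\bibitem{Mo} M. Monge, \emph{Determination of the number of isomorphism classes of extensions of a $\kp$-adic field}, J. Number Theory \textbf{131} (2011), 1429--1434.

\bibitem{Mn} S. Monnet, \emph{Counting wildly ramified quartic extensions with prescribed discriminant and Galois closure group}, arXiv:2304.03154.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Ro} D. Roe, \emph{The inverse Galois problem for $p$-adic fields}, arXiv:1809.10195.

\bibitem{Sa} D. J. Saltman, \emph{Noncrossed product $p$-algebras and Galois $p$-extensions}, J. Algebra \textbf{52} (1978), 302--314.

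\bibitem{Se} J.-P. Serre, \emph{Une ``formule de masse'' pour les extensions totalement ramifi\'ees de degr\'e donn\'e d'un corps local}, C. R. Acad. Sci. Paris \textbf{286} (1978), A1031--A1036.

\bibitem{Sh} I. R. Shafarevich, \emph{On $p$-extensions}, Mat. Sbornik \textbf{20(62)} (1947), 351--363.

\bibitem{Wa} E. Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 76--83.

\bibitem{Wb} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 59--89.

\bibitem{Wi} E. Witt, \emph{Konstruktion von galoisschen K\"orpern der Charakteristik $p$ zu vorgegebener Gruppe der Ordnung $p^f$}, J. Reine Angew. Math. \textbf{174} (1936), 237--245.

\bibitem{Ya} M. Yamagishi, \emph{On the number of Galois $p$-extensions of a local field}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2373--2380.

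\end{thebibliography}

\end{document}
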